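# How Rough Are the Fingerprints of Random Flows?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elongated particles carried by a two-dimensional random flow form textures which contain narrow 'scar lines' and apparent point singularities. We determine how these textures scale in the steady state, for isotropic incompressible flows which are periodically renewed or white in time. All the exponents of the angular structure functions follow from one generalised Lyapunov exponent. This solves, in two dimensions, a problem left open by Zhao et al. (2019). For slender rods the exponent of order $p$ is $\min(p,2/3)$, whatever the flow. The density of apparent singularities seen at resolution $r$ then diverges as $r^{-4/3+o(1)}$, and the angle gradient is not log-normal: its moments above order $2/3$ are infinite.

## 1 Introduction

Small elongated particles in a stirred fluid turn towards the direction in which their surroundings have recently been stretched. Their axes define a direction field, with angle $\theta(x)$ taken modulo $\pi$. This paper concerns the fine structure of that field in a smooth, incompressible, two-dimensional random flow.

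Wilkinson, Bezuglyy & Mehlig (2009), referred to as WBM, showed that an initially smooth field of slender rods stays smooth. Their simulations nevertheless displayed the cores and deltas familiar from fingerprints. They traced these to *scar lines*, across which the direction turns through $\pi$, and which narrow until no rod samples them. They also argued that the textures become statistically stationary, with an approximately log-normal angle gradient. Their theory does not predict how many singularities are seen. Hejazi, Mehlig & Voth (2017) later found that new scar lines keep forming wherever recent stretching is perpendicular to earlier stretching.

The closest quantitative study is by Zhao et al. (2019). They measured structure functions equivalent to

$$S_p(r)=\big\langle|\sin(\theta(x)-\theta(y))|^p\big\rangle,\qquad r=|x-y|,\tag{1}$$

and found $S_p\sim r^{\xi_p}$, with exponents which saturate at large $p$. The particle shape enters through a parameter $\Lambda$, which lies in $(0,1)$ for prolate spheroids and equals one for rods. For a white-noise flow they derived $\xi_p=\min(p,1)$ in the limit $\Lambda\gg1$, and located a transition to fractal patterns at $\Lambda=1/\sqrt2$. They stated that calculating the exponents for $0<\Lambda<1$ is an open problem, even for white noise.

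We obtain $\xi_p$ for every $p>0$ and $\Lambda>0$, with matching upper and lower bounds. The flow may be non-Gaussian and its Kubo number need not be small. For rods we find

$$\xi_p=\min(p,2/3),\qquad \text{density of apparent singularities}=r^{-4/3+o(1)}.\tag{2}$$

The number $2/3$ has appeared before in a one-point problem. The curvature of material or magnetic lines in a two-dimensional white-noise flow has a probability density with tail exponent $-5/3$ (Schekochihin et al. 2002; see also Ishihara & Kaneda 1992, Thiffeault 2004). Curvature is one component of the angle gradient, so our result on the gradient extends this work. The mechanism behind such tails is that of Kesten (1973). The gradient does not, however, determine the finite differences in (1), and for weakly elongated particles its existence is not assumed.

Section 2 constructs the stationary field and states the results. Section 3 bounds $S_p$ from above and treats the gradient. Section 4 derives lower bounds by turning the distant past of the flow through $\pi$. In section 5 we construct scar lines of prescribed width and count the singularities which they produce. Section 6 evaluates the exponents for rods and for white noise, and section 7 discusses the results. An appendix verifies our assumptions for Gaussian flows.

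## 2 Equation of motion and its stationary solution

### 2.1 The flows considered

Let $S$ and $O$ be the symmetric and antisymmetric parts of the velocity gradient along a trajectory. The particle axis obeys the equation of Jeffery (1922),

$$\dot n=Kn-(n\cdot Kn)\,n,\qquad K=O+\Lambda S.\tag{3}$$

It is solved by normalising a solution of $\dot a=Ka$. Since $K$ is traceless, the propagator of this linear equation has unit determinant.

We divide time into equal steps, numbered backwards from the moment of observation. In step $j$, the map $\phi_j$ takes the final position $x$ of a particle to its initial position, and $B_j(x)$ is the inverse of the propagator. For rods $B_j=D\phi_j$. We assume the following.

* **(H1)** The pairs $(\phi_j,B_j)$ are independent and identically distributed, with a law invariant under translations and rotations of the plane. Each $\phi_j$ is an area-preserving $C^2$ diffeomorphism, and $B_j$ is $C^2$ with unit determinant.
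* **(H2)** At the origin, $D\phi$, $B$ and $DB$ have finite moments of all orders. Neither $D\phi$ nor $B$ is almost surely a rotation.
* **(H3)** For all unit vectors $e,v$, the quantity $\det\big(Bv,(e\cdot\nabla B)v\big)$ at the origin is not almost surely zero.

For one range of shapes we also need:

* **(H4)** For all unit vectors $e,v$, the angle modulo $\pi$ from $D\phi(0)e$ to $B(0)v$ is not almost surely constant.

Condition (H4) fails for rods, and is not needed for them. Over $k$ steps we write

$$\Phi_k=\phi_k\circ\dots\circ\phi_1,\qquad M_k(x)=D\Phi_k(x),\qquad N_k(x)=B_k(\Phi_{k-1}x)\cdots B_1(x).$$

By homogeneity, the pairs of one-step factors of $M_k$ and $N_k$ along a trajectory are independent and identically distributed. Below, $c$ and $C$ are positive constants which may change from line to line.

### 2.2 A joint stretching exponent

The distance between two directions is $d(a,b)=|\sin\angle(a,b)|$. If $a,b$ are unit vectors and $\det G=1$, then

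$$d(Ga,Gb)=\frac{d(a,b)}{|Ga|\,|Gb|}.\tag{4}$$

Let $Y_q(G)$ be the average of $|Gv|^{-2q}$ over unit vectors $v$. It depends only on $\|G\|=\|G^{-1}\|$. Changing variable from $v$ to the direction of $Gv$ gives $Y_q=Y_{1-q}$. Thus $Y_0=Y_1=1$, and by convexity $Y_q<1$ for $0<q<1$ unless $G$ is a rotation. For these $q$, integration in the principal axes of $G$ gives

$$c\|G\|^{-2s}\le Y_q(G)\le C\|G\|^{-2s}(1+\log\|G\|),\qquad s=\min(q,1-q).\tag{5}$$

For $\xi\ge0$ and $0\le q\le1$ define

$$a_k(\xi,q)=\big\langle\|M_k\|^\xi\,|N_kv|^{-2q}\big\rangle=\big\langle\|M_k\|^\xi\,Y_q(N_k)\big\rangle .$$

Isotropy makes the first average independent of $v$. It follows that $a_{k+l}\le a_ka_l$, with equality when $\xi=0$. Hence the limit

$$\Gamma(\xi,q)=\lim_{k\to\infty}\frac{\log a_k}{k}=\inf_k\frac{\log a_k}{k}\tag{6}$$

exists. It is jointly convex, and symmetric under $q\to1-q$.

The average of $\log|Gv|$ over $v$ is $\log[(\|G\|+\|G\|^{-1})/2]$. The Lyapunov exponents $\lambda_M=\langle\log|M_1v|\rangle$ and $\lambda_N=\langle\log|N_1v|\rangle$ are therefore positive, and $\langle\log\|M_k\|\rangle=k\lambda_M+O(1)$. Jensen's inequality gives

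$$\Gamma(\xi,q)\ge\xi\lambda_M-2q\lambda_N.\tag{7}$$

For $0<q<1$, $\Gamma$ is negative at small $\xi$, because $a_1(0,q)<1$. So there is a unique $\zeta(q)>0$ with

$$\Gamma(\zeta(q),q)=0.\tag{8}$$

The function $\zeta$ is concave and symmetric about $q=\frac12$, where it is largest.

Next fix $b>0$ and differentiate $\log a_k(bq,q)$ at $q=0$, with $k$ large. Together with (7), this shows that $\Gamma(bq,q)<0$ for small $q>0$ exactly when $b\lambda_M<2\lambda_N$. Thus $\zeta'(0)=2\lambda_N/\lambda_M$.

Finally, $\Gamma(0,0)=0$ and $\Gamma(1,1)\ge\lambda_M$. When $2\lambda_N>\lambda_M$, convexity gives a unique $\kappa\in(0,1)$ with

$$\zeta(\kappa)=\kappa,\tag{9}$$

and $\Gamma(q,q)$ is negative on $(0,\kappa)$ and positive on $(\kappa,1]$. If $\zeta(\frac12)>\frac12$, then $\kappa$ exists and exceeds $\frac12$.

### 2.3 The stationary direction field

Suppose that all particles had direction $w$ a time of $k$ steps ago. The present direction at $x$ is then that of $N_k(x)^{-1}w$. By (4), the directions for $k$ and $k+1$ differ by at most

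$$\|B_{k+1}\|\,|N_k^{-1}w|^{-1}|N_{k+1}^{-1}w|^{-1}.$$

By the Cauchy–Schwarz inequality, the square root of this has mean at most $Ca_1(0,\frac12)^k$. The directions therefore converge almost surely, for each $x$, to a limit $n(x)$. The same estimate shows that the limit is independent of $w$. This is the usual contraction argument for random matrices (Furstenberg 1963).

The field $n$ is homogeneous and isotropic, so $n(x)$ is uniformly distributed. It satisfies

$$n(x)=N_k(x)^{-1}\,m_k(\Phi_kx),\tag{10}$$

where $m_k$ is the field constructed from steps $k+1,k+2,\dots$. This is a copy of $n$, independent of the first $k$ steps. Here and below, matrices act on directions projectively.

### 2.4 Statement of the results

Assume (H1)–(H3), and also (H4) if $\zeta(\frac12)\le\frac12$. We shall prove three results.

**Structure functions.** For every $p>0$ we have $S_p(r)=r^{\xi_p+o(1)}$ as $r\to0$, where

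$$\xi_p=\begin{cases}\min(p,\kappa)&\text{if }\zeta(\frac12)>\frac12,\\[2pt] \min\big(p,\zeta(\min(p,\tfrac12))\big)&\text{if }\zeta(\frac12)\le\frac12.\end{cases}\tag{11}$$

The saturation value $\xi_\infty$ is $\kappa$ in the first case and $\zeta(\frac12)$ in the second.

**Angle gradient.** If $2\lambda_N>\lambda_M$, then $\theta$ has a gradient $g$ in the sense of convergence in probability, and

$$\langle|g|^q\rangle<\infty\ \text{ for }0<q<\kappa,\qquad\langle|g|^q\rangle=\infty\ \text{ for }q>\kappa.\tag{12}$$

**Apparent singularities.** Let $\Delta(x,y)\in(-\pi/2,\pi/2]$ be the angle from $n(x)$ to $n(y)$. Sample the field on a triangular lattice of spacing $r$. The Poincaré index of a cell is the sum of $\Delta$ around its edges, divided by $2\pi$. It equals $\frac12$ for a core and $-\frac12$ for a delta. Let $\mathcal D(r)$ be the probability that it is non-zero. If $2\lambda_N>\lambda_M$, then

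$$\mathcal D(r)=r^{\xi_\infty+o(1)}.\tag{13}$$

The mean number of apparent singularities per unit area is thus $r^{\xi_\infty-2+o(1)}$.

## 3 Upper bounds and the angle gradient

We compare the directions at points $x$ and $y$, a distance $r$ apart, by following both trajectories backwards. Their separation is $R_k=\Phi_ky-\Phi_kx$. The matrices $M_k$ and $N_k$ are evaluated at $x$.

### 3.1 Separation of two trajectories

We first show that if $\xi>0$, $0<q<1$ and $\Gamma(\xi,q)<0$, then for some $\vartheta<1$

$$\big\langle\min(1,|R_k|)^\xi\,Y_q(N_k)\big\rangle\le C\vartheta^kr^\xi.\tag{14}$$

Choose $L$ with $a_L(\xi,q)<1$, and $\vartheta_0\in(a_L,1)$. Put $V(R)=\min(|R|,\delta)^\xi$. For small enough $\delta$ we claim that

$$\big\langle V(R_L)\,|N_Lv|^{-2q}\big\rangle\le\vartheta_0V(R_0)\tag{15}$$

for all $R_0$ and all unit vectors $v$.

If $|R_0|\ge\delta$, then $V(R_L)\le V(R_0)$, and (15) follows from $a_L(0,q)\le a_L(\xi,q)$. If $|R_0|<\delta$, we use

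$$|R_L|\le|R_0|\int_0^1\|M_L(x+tR_0)\|\,dt.$$

As $R_0\to0$, the integral tends to $\|M_L(x)\|$ in every mean, by continuity, homogeneity and (H2). Isotropy makes this convergence uniform in the direction of $R_0$. This proves (15).

The same bounds give (15) for fewer than $L$ steps, with a constant in place of $\vartheta_0$. Iterating over independent groups of $L$ steps, and averaging over $v$, yields (14).

### 3.2 Exchanging the trajectories one step at a time

Consider the directions $h_k=N_k^{-1}m_k(\Phi_ky)$, so that $h_0=n(y)$. Given the first $k$ steps, both $m_k(\Phi_kx)$ and $m_k(\Phi_ky)$ are uniformly distributed. By (4) and the Cauchy–Schwarz inequality,

$$\langle d(h_k,n(x))^q\rangle\le\langle Y_q(N_k)\rangle\to0.$$

Write $b=B_{k+1}(\Phi_kx)$, $b'=B_{k+1}(\Phi_ky)$ and $w=m_{k+1}(\Phi_{k+1}y)$. Then $h_k=(b'N_k)^{-1}w$ and $h_{k+1}=(bN_k)^{-1}w$, so

$$d(h_k,h_{k+1})\le\frac{\|b\|\,\|b-b'\|}{|(bN_k)^{-1}w|\,|(b'N_k)^{-1}w|}.$$

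Raise this to the power $q$ and average over $w$, which is uniform given the first $k+1$ steps. Since $Y_q(bN_k)\le\|b\|^{2q}Y_q(N_k)$, the result is at most

$$\|b\|^{2q}\|b'\|^q\|b-b'\|^q\,Y_q(N_k).$$

By (H2), averaging over step $k+1$ bounds this by $C\min(1,|R_k|)^qY_q(N_k)$. If $\xi\le q<1$ and $\Gamma(\xi,q)<0$, equation (14) gives

$$\langle d(h_k,h_{k+1})^q\rangle\le C\vartheta^kr^\xi.\tag{16}$$

Because $d^q$ is a metric, we may sum over $k$. Since $d\le1$, we conclude that

$$S_p(r)\le Cr^\xi\quad\text{whenever}\quad0<\xi\le q\le p,\quad q<1,\quad\xi<\zeta(q).\tag{17}$$

In the first case of (11), take $\xi=q$ just below $\min(p,\kappa)$. In the second, take $q=\min(p,\frac12)$. This proves the upper bound on $S_p$ in both cases. It also shows that $n$ is continuous in probability, so that $S_p$ is continuous.

### 3.3 Distribution of the angle gradient

Suppose that $2\lambda_N>\lambda_M$ and $0<q<\kappa$, so that (16) holds with $\xi=q$. For each $k$, the signed angle from $h_{k+1}$ to $h_k$ is $g_k\cdot(y-x)+o(r)$ in probability. This is because $B_{k+1}\circ\Phi_k$ is differentiable and $m_{k+1}$ is continuous in probability.

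Fatou's lemma and (16) give $\langle|g_k|^q\rangle\le C\vartheta^k$. The series $g=\sum_kg_k$ therefore converges, with $\langle|g|^q\rangle<\infty$. The bound (16) controls the tail of the sum uniformly in $r$, so

$$\Delta(x,y)=g(x)\cdot(y-x)+o(r)\quad\text{in probability}.\tag{18}$$

Like each $g_k$, the field $g$ is continuous in probability. Differentiating (10) gives

$$g(x)=g_k^0+|N_k^{-1}w|^{-2}M_k^{\mathsf T}g'.\tag{19}$$

Here $w$ and $g'$ are the direction and the gradient of $m_k$ at $\Phi_kx$. The term $g_k^0$ is the gradient of the angle of $N_k(x)^{-1}w$ at fixed $w$.

By isotropy, the law of $g$ given $\theta$ is obtained by rotating a fixed random vector $g^\circ$ through $\theta$. Rotation by $\pi$ preserves directions and reverses gradients, so $g^\circ$ and $-g^\circ$ have the same law.

No component of $g^\circ$ vanishes almost surely. Suppose that one did. Then $g(x)\cdot e=0$ for a unit vector $e$ making a fixed angle with $v=n(x)$. Replacing $g'$ by $-g'$ in (19), with $k=1$, leaves $v$, $g_1^0$ and the joint law unchanged. Hence $g_1^0\cdot e=0$ almost surely. But

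$$g_1^0\cdot e=-\det\big(B_1v,(e\cdot\nabla B_1)v\big),$$

and given the first step, $v$ has a positive density. This contradicts (H3).

By compactness there is therefore $c_1>0$ such that

$$\mathbb P\big(|g^\circ\cdot e|\ge c_1,\ |g^\circ|\le1/c_1\big)\ge c_1\quad\text{for every unit vector }e.\tag{20}$$

Together with (18), this shows that for small $r$

$$S_p(r)\ge cr^p\qquad(2\lambda_N>\lambda_M).\tag{21}$$

For any vectors $a,b$, one of $a\pm b$ is at least as long as $b$. Applying this to (19), and using (20), gives $\langle|g|^q\rangle\ge c\,a_k(q,q)$ with $c$ independent of $k$. For $\kappa<q<1$ the right-hand side diverges as $k\to\infty$. We conclude that (12) holds.

## 4 Lower bounds on the angle differences

Lower bounds require us to exclude cancellation between different steps. We select long stretches of the flow which dominate $a_k$, as in the subadditive proof of Cramér's theorem, and then use a symmetry to remove the cancellation.

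### 4.1 Blocks of steps

A *block* is an event which depends on $L$ consecutive steps and is invariant under rotations about a base point. On it we require, at the base point,

$$\alpha\le\|M_L\|\le2\alpha,\qquad\beta\le\|N_L\|\le2\beta,$$

with fixed $\alpha,\beta\ge1$. We also require the first two derivatives of $\Phi_L$ and $N_L$ to be bounded by a constant on the unit disc about that point. Let $\varpi$ be the probability of the block. We show that, for $0<q<1$ and $s=\min(q,1-q)$,

$$\Gamma(\xi,q)>0\ \Longrightarrow\ \text{there are blocks with }\varpi\,\alpha^\xi\beta^{-2s}\text{ arbitrarily large}.\tag{22}$$

By (6), $a_L\ge e^{L\Gamma}$. By (H2) and Markov's inequality, realisations with $\|M_L\|\|N_L\|>e^{CL}$ contribute at most one to $a_L$, if $C$ is large enough. The rest fall into $O(L^2)$ dyadic classes of the two norms. By (5), one class has

$$\varpi\alpha^\xi\beta^{-2s}\ge cL^{-3}e^{L\Gamma}.$$

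A sufficiently large bound on the derivatives retains half of its probability. Letting $L\to\infty$ proves (22).

We can also arrange that $\beta\ge16$. If $\beta<16$, append a fixed number of steps on which, with positive probability, $\|N\|\ge2^9$ and both norms are bounded. This is possible because $\lambda_N>0$. Selecting a dyadic class again changes $\varpi$, $\alpha$ and $\beta$ by bounded factors only.

### 4.2 A half-turn of the past

Keep the first $L$ steps, and replace $m=m_L$ by $m'(z)=m(2\Phi_Ly-z)$. This is a rotation through $\pi$ about $\Phi_Ly$, which leaves directions unchanged and preserves the law of $m$. The resulting field $n'$ has the same law as $n$, and $n'(y)=n(y)$. The triangle inequality gives

$$\langle d(n(x),n'(x))^p\rangle\le2^{p+1}S_p(r).$$

Now $n(x)$ and $n'(x)$ are images under the *same* matrix $N_L^{-1}$ of values of $m$ at two points a distance $2|R_L|$ apart. By (4),

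$$S_p(r)\ge2^{-p-1}\big\langle\|N_L\|^{-2p}\,S_p(2|R_L|)\big\rangle.\tag{23}$$

The prefactor does not depend on $L$.

We also need $S_p(r)>0$ for every $r>0$. If it vanished for some $r$, then chains of points at distance $r$ would show that $n$ is almost surely constant in space. Equation (10) with $k=1$ would then make $B_1$ constant, contrary to (H3).

Suppose now that there are blocks with $\varpi\alpha^\xi\beta^{-2p}$ arbitrarily large, and fix one for which it is large. In particular $\alpha\ge4$. Let $e$ be the direction of $y-x$. By rotation invariance, $|M_Le|\ge\alpha/2$ on at least two thirds of the block. For $r$ below some $\delta$, we then have $\alpha r/2\le2|R_L|\le8\alpha r$. With $f(r)=S_p(r)/r^\xi$, equation (23) gives

$$f(r)\ge c\,\varpi\alpha^\xi\beta^{-2p}\inf_{2r\le r'\le8\alpha r}f(r'),$$

where $c$ depends only on $p$ and $\xi$. We choose the block so that the coefficient exceeds one.

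Induction over dyadic ranges of $r$ now bounds $f$ below, for all $r\le\delta$, by its positive minimum on $[\delta,8\alpha\delta]$. Thus

$$\varpi\alpha^\xi\beta^{-2p}\text{ arbitrarily large}\ \Longrightarrow\ S_p(r)\ge cr^\xi\text{ for small }r.\tag{24}$$

For $p\le\frac12$, equations (22) and (24) give $S_p\ge cr^\xi$ for every $\xi>\zeta(p)$. If $\zeta(p)>p$, then $2\lambda_N>\lambda_M$ and (21) applies. This proves (11) for $p\le\frac12$.

### 4.3 Cancelling the alignment

Higher moments are sensitive to histories which separate trajectories without aligning particles. Assuming (H4), we show that

$$\Gamma(\xi,\tfrac12)>0\ \Longrightarrow\ \text{there are blocks with }\beta\text{ bounded and }\varpi\alpha^\xi\text{ arbitrarily large}.\tag{25}$$

Take a block from (22), with $\varpi\alpha^\xi/\beta$ large. Follow it by a single step, and then by a second copy of the block. Denote the matrices $(M,N)$ of these three pieces by $(F,G)$, $(F_0,G_0)$ and $(F',G')$.

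Let $e$ and $v$ be the major axes of the images of the unit disc under $F$ and $G$. Let $e'$ and $v'$ be the directions most contracted by $F'$ and $G'$, and let $\chi$ be the angle from $e'$ to $v'$.

By (H4) and compactness, there is $c_0\in(0,1)$, independent of $e,v,\chi$, such that the following has probability at least $c_0$. Both $\|F_0\|$ and $\|G_0\|$ are at most $1/c_0$, and the angle from $F_0e$ to $G_0v$ differs from $\chi$ by at least $c_0$ modulo $\pi$.

Rotating the second block uniformly preserves its law and preserves $\chi$. With probability at least $c\beta^{-2}$, it brings $v'$ within an angle $c_0/(2\beta^2)$ of $G_0v$. Then $e'$ is at least $c_0/2$ away from $F_0e$. Consequently

$$\|G'G_0G\|\le\|G\|\,|G'G_0v|+\frac{\|G'\|\|G_0\|}{\|G\|}\le C,\qquad c\alpha^2\le\|F'F_0F\|\le C\alpha^2.$$

This event has probability at least $c\varpi^2\beta^{-2}$, and it meets boundedly many dyadic classes. One of these gives a new block, with bounded $\beta$, whose value of $\varpi\alpha^\xi$ is at least $c(\varpi\alpha^\xi/\beta)^2$ in terms of the old parameters. This proves (25).

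By (24), $S_p\ge cr^\xi$ for all $p$ and all $\xi>\zeta(\frac12)$. We conclude that (11) holds whenever $\zeta(\frac12)\le\frac12$.

## 5 Scar lines and apparent singularities

Throughout this section $2\lambda_N>\lambda_M$. We shall show that, for $0<\xi<1$, the existence of one block with

$$\beta\ge16,\qquad\varpi\alpha^\xi\beta^{2\xi-2}\ge96\tag{26}$$

implies $\mathcal D(r)\ge cr^\xi$ for small $r$. The idea is to repeat the block until it has compressed a linear variation of the earlier field into a scar line of width comparable to $r$.

### 5.1 Linearity near a prescribed direction

We need (18) even when the angle is confined to a very short arc. Fix $H,\epsilon>0$. We claim that as $\ell\to0$, uniformly over arcs $W$ of length $\ell$ and over $|u|\le H\ell$,

$$\mathbb P\big(\theta(0)\in W,\ |\Delta(0,u)-g(0)\cdot u|>\epsilon\ell\big)=o(\ell).\tag{27}$$

Call a pair $(x,y)$ *bad* if $|\Delta(x,y)-g(x)\cdot(y-x)|>\epsilon'\ell$ or $|g(y)-g(x)|>\epsilon'$, where $\epsilon'=\epsilon/(H+3)$. Let $z$ be uniform on a disc centred at the origin, of radius at most $(H+1)\ell$. The pair $(0,z)$ is bad with probability $o(1)$. By isotropy, this event is independent of $\theta(0)$.

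Now take the radius to be $\ell$, and fix a large number $T$. If neither $(0,z)$ nor $(z,u)$ is bad, and $|g(0)|\le T$, then $|\Delta(0,u)-g(0)\cdot u|\le\epsilon\ell$. The event in (27) therefore requires one of the following:

1. $\theta(0)\in W$ and $|g(0)|>T$;
2. $\theta(0)\in W$ and $(0,z)$ is bad;
3. $\theta(z)$ lies within $(T+\epsilon')\ell$ of $W$, and $(z,u)$ is bad.

The first has probability $(\ell/\pi)\mathbb P(|g|>T)$, and the second $o(\ell)$. The third also has probability $o(\ell)$, by homogeneity. Indeed, the density of $u-z$ is at most $(H+1)^2$ times the uniform density on the centred disc of radius $(H+1)\ell$. Letting $T\to\infty$ proves (27).

### 5.2 Construction of a scar line

Follow the trajectory which ends at the origin, in groups of $L$ steps. Write $\hat M_j=M_{jL}(0)$ and $\hat N_j=N_{jL}(0)$. Require each group to realise the block (26) about its own base point, and to satisfy

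$$\|\hat M_j\|\ge\tfrac\alpha2\|\hat M_{j-1}\|,\qquad\|\hat N_j\|\ge\tfrac\beta2\|\hat N_{j-1}\|.\tag{28}$$

Each inequality holds if the most expanded direction of the new factor is within $\pi/3$ of a given line. Under a uniform rotation of the block, both hold with probability at least $\frac13$. So each group succeeds with conditional probability at least $\varpi/3$.

The quantity

$$\varepsilon_j=r\|\hat M_j\|\,\|\hat N_j\|^2$$

grows at each group by a factor between $\alpha\beta^2/8\ge32$ and $8\alpha\beta^2$. We stop at the first $k$ for which $\varepsilon_k\ge10/c_1$, with $c_1$ as in (20). Then $\sum_{j\le k}\varepsilon_j\le C$, and $k\to\infty$ as $r\to0$. In the rest of this subsection, all estimates are uniform over these histories and over $|u|\le r$.

**Positions.** Let $\hat R_j=\Phi_{jL}u-\Phi_{jL}0$ and $y_j=r(2\alpha)^j$. By (28), $y_j\le4^jr\|\hat M_j\|$. Also $r\|\hat M_k\|=\varepsilon_k\|\hat N_k\|^{-2}\le C\,64^{-k}$. Hence $y_k\le C\,16^{-k}$.

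The error $\delta_j=|\hat R_j-\hat M_ju|$ obeys $\delta_j\le2\alpha\delta_{j-1}+C|\hat R_{j-1}|^2$. Induction gives $|\hat R_j|\le2y_j$ and $\delta_j\le Cy_jy_k$. Since $4^ky_k\to0$, it follows that

$$\hat R_j=\hat M_ju+o(r\|\hat M_j\|),\qquad|\hat R_j|^2=o(r\|\hat M_j\|).\tag{29}$$

**Principal axes.** Let $s_j$ be the direction most contracted by $\hat N_j$. Then

$$\|\hat N_j\|\,d(s_j,s_{j+1})\le|\hat N_js_{j+1}|\le2\beta/\|\hat N_{j+1}\|,$$

so that $d(s_j,s_{j+1})\le4\|\hat N_j\|^{-2}$. Let $(t,s)$ be a positively oriented orthonormal basis with $s=s_k$. Summing the geometric series gives

$$|t^{\mathsf T}\hat N_j^{-1}|=|\hat N_js|\le C/\|\hat N_j\|\qquad(0\le j\le k).\tag{30}$$

**Neighbouring trajectories.** Put $D_j=\hat N_j^{-1}N_{jL}(u)$. Let $G_j(u)$ be the factor which group $j$ contributes to $N_{jL}(u)$. Then

$$D_j=(I+E_j)D_{j-1},\qquad E_j=\hat N_j^{-1}\,[G_j(u)-G_j(0)]\,\hat N_{j-1}.$$

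By (29), the bracket is a linear function of $u$ of size $O(r\|\hat M_j\|)$, plus an error $o(r\|\hat M_j\|)$. Thus $E_j$ is linear in $u$ and of size $O(\varepsilon_j)$, up to an error $o(\varepsilon_j)$.

By (30), every entry of $E_j$ in the basis $(t,s)$, other than $s^{\mathsf T}E_jt$, is $O(r\|\hat M_j\|)$. These entries sum over $j$ to $O(y_k)=o(1)$. Since $(st^{\mathsf T})^2=0$, multiplying the factors gives

$$D_k=I+(\mu\cdot u/r)\,st^{\mathsf T}+o(1),\qquad|\mu|\le C.\tag{31}$$

The vector $\mu$ depends only on the first $k$ groups.

### 5.3 Poincaré index across the scar line

Let $m=m_{kL}$, $X=\Phi_{kL}0$ and $\rho=\|\hat N_k\|^{-2}$. Since $k$ is a stopping time, $m$ is a copy of $n$ which is independent of the history above. By (10),

$$n(u)=D_k^{-1}\hat N_k^{-1}m(X+\hat R_k).$$

The map $\hat N_k^{-1}$ sends a direction at angle $\sigma$ from $\hat N_kt$ to the direction of $t+(\rho^{-1}\tan\sigma)s$.

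Require $m(X)$ to make an angle $\rho\tau_0$ with $\hat N_kt$, where $|\tau_0|\le\eta$ and $\eta$ is a small constant. This has probability $2\eta\rho/\pi$. We condition on it, and write $g'$ for the gradient of $m$ at $X$.

Because $|\hat R_k|\le C\rho$, equation (27) applies. Combining it with (29) and (31), we find that $n(u)$ is parallel to $t+\tau(u)s$, where

$$\tau(u)=\tau_0+\gamma\cdot u/r+o(1),\qquad\gamma=r\rho^{-1}\hat M_k^{\mathsf T}g'-\mu.\tag{32}$$

Here $o(1)$ is in conditional probability, uniformly in $u$. Equation (32) is the profile of a straight scar line of width $r/|\gamma|$.

By (20), with conditional probability at least $c_1$ the first term of $\gamma$ has length between $c_1\varepsilon_k\ge10$ and $\varepsilon_k/c_1$. Both signs of $g'$ are equally likely. With conditional probability at least $c_1/2$ we therefore have

$$10\le|\gamma|\le C_2,$$

where $C_2$ does not depend on $\eta$. We now fix $\eta\le1/10$ so that $\arctan(C_2+1)+\eta<\pi/2$.

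Take a cell with vertices $0,u_+,u_-$. By isotropy we may give it an independent, uniformly random orientation. With probability at least $1/12$, the angle from $\gamma$ to $u_+$ lies in $[\pi/4,5\pi/12]$, while $u_-$ is a further $\pi/3$ round. Since $\cos(5\pi/12)>1/4$, equation (32) then gives

$$2\le\tau(u_+)\le C_2+1,\qquad2\le-\tau(u_-)\le C_2+1,$$

apart from an event of conditional probability $o(1)$.

The angles at $u_-$, $0$ and $u_+$, measured from $t$, increase by less than $\pi/2$ along each of the two edges. Their total increase is at least $2\arctan2>\pi/2$. The third edge therefore completes a rotation through $\pi$, and the index is non-zero.

It remains to multiply the probabilities. Let $J$ be the least integer with $r(\alpha\beta^2/8)^J\ge10/c_1$. Then $k\le J$, the history has probability at least $(\varpi/3)^J$, and $\rho\ge(2\beta)^{-2J}$. By (26),

$$\mathcal D(r)\ge c\Big(\frac{\varpi}{12\beta^2}\Big)^J\ge c\Big(\frac{\alpha\beta^2}{8}\Big)^{-\xi J}\ge cr^\xi.\tag{33}$$

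If $\zeta(\frac12)>\frac12$, equation (22) with $q=\xi$ supplies a block (26) for every $\xi\in(\kappa,1)$. If $\zeta(\frac12)\le\frac12$, equation (25) supplies one for every $\xi\in(\zeta(\frac12),1)$. So (33) holds for all $\xi\in(\xi_\infty,1)$.

Conversely, a cell with non-zero index has an edge with $|\Delta|\ge\pi/3$. Hence $\mathcal D(r)\le CS_p(r)$ for every $p$. With $p=1$, equations (17) and (33) prove (13).

When $\zeta(\frac12)>\frac12$, the same inequality gives $S_p\ge cr^\xi$ for all $\xi>\kappa$. Together with (21), this is the remaining lower bound in (11). All three results of section 2.4 are now established.

## 6 Values of the exponents

### 6.1 Slender rods

For rods $N_k=M_k$. Let $s=\min(q,1-q)$. If $\xi\ge2s$, equation (5) gives $a_k\ge c$, so that $\Gamma\ge0$. If $\xi<2s$, choose $0<b<2s-\xi$. Then

$$a_k\le C\langle\|M_k\|^{-b}\rangle\le C\,a_1(0,b/2)^k,$$

which decays exponentially. Therefore

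$$\zeta(q)=2\min(q,1-q),\qquad\zeta(\tfrac12)=1,\qquad\kappa=\tfrac23.\tag{34}$$

We conclude that (2) holds for rods in every flow satisfying (H1)–(H3).

### 6.2 Spheroids in a white-noise flow

Along a trajectory of an isotropic white-noise flow, the two strain components and the rotation rate are independent white noises, with increments $da$, $db$ and $d\omega$. We choose the unit of time so that $a$ and $b$ are standard Brownian motions, and measure $\Gamma$ per unit time. This does not affect $\zeta$. Reversing time leaves the law of the noises unchanged.

A vector of length $l$ and angle $\sigma$, evolving under $O+\Lambda S$, obeys the Stratonovich equations

$$d\log l=\Lambda(\cos2\sigma\circ da+\sin2\sigma\circ db),\qquad d\sigma=\Lambda(-\sin2\sigma\circ da+\cos2\sigma\circ db)+d\omega.$$

Let $\chi$ be twice the angle from $Nv$ to $Me$. Resolving the strain in the frame of $Nv$ gives independent Brownian motions $W_1,W_2$, and the Itô equations

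$$\begin{aligned}d\log|Me|&=dt+\cos\chi\,dW_1+\sin\chi\,dW_2,\\ d\log|Nv|&=\Lambda^2dt+\Lambda\,dW_1,\\ d\chi&=-2\sin\chi\,dW_1+2(\cos\chi-\Lambda)\,dW_2.\end{aligned}\tag{35}$$

Thus $\lambda_M=1$ and $\lambda_N=\Lambda^2$. Put

$$Z=\xi(\xi+2),\qquad Q=q(1-q),\qquad U=Z/2-2\Lambda^2Q.$$

By Itô's formula, averages of $|Me|^\xi|Nv|^{-2q}h(\chi)$ evolve under the operator

$$\mathcal L=2(1+\Lambda^2-2\Lambda\cos\chi)\,\partial_\chi^2+2\Lambda(2q-\xi)\sin\chi\,\partial_\chi+U-2\Lambda\xi q\cos\chi.\tag{36}$$

For $\Lambda\ne1$ this is uniformly elliptic on the circle. Its principal eigenfunction is smooth, positive and even. Since $\|M\|^\xi$ is comparable to $|Me|^\xi+|Me^\perp|^\xi$, the principal eigenvalue equals $\Gamma(\xi,q)$.

The action on Fourier modes is

$$\mathcal Le^{ij\chi}=(U-d_j)e^{ij\chi}+\Lambda(2j-\xi)(j+q)e^{i(j+1)\chi}+\Lambda(2j+\xi)(j-q)e^{i(j-1)\chi},$$

where $d_j=2(1+\Lambda^2)j^2$.

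Now let $0<\Lambda<1$. By (7) and symmetry, $\zeta(q)\le2\Lambda^2\min(q,1-q)<1$. The equation $\mathcal Lh=0$ is a three-term recurrence with limiting characteristic roots $\Lambda$ and $1/\Lambda$. A smooth $h$ corresponds to the decaying solution, whose successive ratios are given by the associated continued fraction (Pincherle's theorem; see Gautschi 1967). The equation for $j=0$ becomes

$$U=\cfrac{2\Lambda^2ZQ}{d_1-U-\cfrac{f_1}{d_2-U-\cfrac{f_2}{d_3-U-\cdots}}},\qquad f_j=\Lambda^2[4j(j+1)-Z][j(j+1)+Q].\tag{37}$$

No eigenvalue vanishes when $\xi<\zeta(q)$. Hence $\zeta(q)$ is the smallest positive root $\xi$ of (37). Together with (11), this determines every $\xi_p$ for $0<\Lambda<1$.

For small $\Lambda$, put $y=\Lambda^2Q$. Then $Z=O(\Lambda^2)$ and $U=O(\Lambda^4)$, and the outer denominator of (37) is $2-y+O(\Lambda^4)$. This gives $Z=4y+8y^2+20y^3+O(\Lambda^8)$, and so

$$\zeta(q)=2y+2y^2+6y^3+O(\Lambda^8),\qquad\xi_\infty=\frac{\Lambda^2}{2}+\frac{\Lambda^4}{8}+\frac{3\Lambda^6}{32}+O(\Lambda^8).\tag{38}$$

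Two results of Zhao et al. (2019) are recovered as limits.

* As $p\to0$, $\xi_p/p\to\min(1,2\Lambda^2)$. This proves the slope which they estimated from the Lyapunov dimension, including the transition at $\Lambda=1/\sqrt2$.
* The principal eigenvalue of (36) is at most the maximum of its potential term. For fixed $\xi=q<1$, this is negative when $\Lambda$ is large. Hence $\kappa\to1$, and $\xi_p\to\min(p,1)$.

## 7 Discussion

The exponent $2/3$ has a simple interpretation. Suppose that a region has recently been stretched by a factor $\sigma$. Rods fail to align only if they started within an angle $\sigma^{-2}$ of the contracting direction. They occupied a strip of width $\sigma^{-2}$, which the flow has compressed into a scar line of width $\sigma^{-3}$ and the same area. Scar lines of width $r$ therefore cover a fraction $r^{2/3}$ of the plane. Section 5 makes this picture precise, and shows that these lines produce cores and deltas when sampled at spacing $r$.

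There is no conflict with the smoothness established by WBM at finite times. Their statement concerns arbitrarily fine resolution at a fixed time, whereas (13) takes the long-time limit first. In that limit the apparent singularities have no finite density independent of the resolution. Similarly, a log-normal curve may fit the centre of the gradient distribution, but (12) excludes it as a description of the tail. For rods even the mean of $|g|$ is infinite.

Shape changes the mechanism of saturation. When $\zeta(\frac12)>\frac12$, the exponents are bifractal, as they are for rods. Otherwise they saturate at the order $p=\frac12$, for every flow in our class. This order is fixed by the symmetry $Y_q=Y_{1-q}$. In a white-noise flow it governs at least the whole range $\Lambda\le1/\sqrt2$, since $\zeta(\frac12)\le\Lambda^2$.

Some limitations should be noted. We have obtained exponents, but not prefactors. When $2\lambda_N\le\lambda_M$, only the upper bound in (13) is proved. The argument uses isotropy and the independence of successive steps. It therefore does not cover three dimensions, or flows with overlapping time correlations such as the one simulated by WBM.

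## Appendix

We verify the assumptions for a centred Gaussian stream function $\psi$ with spatial covariance proportional to $\exp(-|x|^2/2)$. If $v$ points along the first axis, the rate of turning of a particle with direction $v$ is $-\frac12[(1+\Lambda)\partial_1^2+(1-\Lambda)\partial_2^2]\psi$. Its derivative along $e$ is

$$-\tfrac12\,(e\cdot\nabla)\big[(1+\Lambda)\partial_1^2+(1-\Lambda)\partial_2^2\big]\psi,\tag{39}$$

which is a non-zero third-order operator applied to $\psi$.

**Renewing flow.** Let $\psi$ be frozen during each step, of any fixed duration, and redrawn independently for the next. Condition (H1) is immediate.

The variational equations bound $D\phi$, $B$ and $DB$ in terms of time integrals along a trajectory. The bounds are exponential in the integral of the velocity gradient, and linear in the integral of the second derivatives. In a homogeneous incompressible flow, these derivatives have at each instant the same Gaussian law along a trajectory as at a fixed point. Jensen's inequality then gives the moments in (H2).

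The spectral density is everywhere positive, so the support of $\psi$, in the topology of local smooth convergence, contains every polynomial. The remaining conditions are open, and it suffices to test them on polynomials.

* A steady pure strain shows that neither $D\phi$ nor $B$ is almost surely a rotation.
* For a homogeneous cubic, the determinant in (H3) is a non-zero multiple of (39), so a suitable cubic gives (H3).
* For $\Lambda\ne1$, the vector $(\sin\chi,\cos\chi-\Lambda)$ never vanishes. Some weak steady strain therefore changes $\chi$, whereas $\psi=0$ does not. This gives (H4).

**White-noise flow.** We interpret (3) in the Stratonovich sense. Smoothness of the flow and of $B$, with moments of all orders for their derivatives, is standard for stochastic flows with smooth bounded covariances (Kunita 1990, chapter 4). Equations (35) give the rest of (H2). They also give (H4) for $\Lambda\ne1$, because $\chi$ is then a non-degenerate diffusion.

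The stationary field does not depend on the duration $\tau$ of a step, so we may choose $\tau$ small. The determinant in (H3) is then $\sqrt\tau$ times a Gaussian variable, plus an error $O(\tau)$ in mean square. By (39), the variance of that Gaussian is bounded below uniformly in $e$ and $v$. Hence (H3) holds.
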